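\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[a4paper, total={6.7in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sx}{{\sf S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

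\title{Fat simplices inscribed in arbitrary domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplex is inscribed in an open set if its vertices lie on the boundary and all its other points lie in the set. Sharpening a 1964 result of Bruckner, Violo showed that every bounded open planar set has an inscribed triangle whose angles exceed a universal constant. We prove the corresponding theorem in all dimensions: every non-empty bounded open subset of $\rr^n$ has an inscribed $n$-simplex whose width is at least $1/(2n6^n)$ times its diameter, and whose size is comparable to that of the largest ball in the set. Nothing is assumed about the boundary.

We also show that in no dimension $n\ge2$ can the simplex be required to be almost regular.

As an application we obtain a chord theorem in several variables. A continuous function which is positive in a bounded domain and vanishes on its boundary lies above its affine interpolant on some fat simplex, at every scale below the inradius.
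\end{abstract}

\section{Introduction}

This paper concerns the shape of the simplices that can be inscribed in an open subset of $\rr^n$, $n\ge 2$. By a simplex we always mean the convex hull of $n+1$ affinely independent points. A simplex $\Sx$ is \emph{inscribed} in an open set $\Omega\subset\rr^n$ if its vertices are on $\partial\Omega$ and every other point of $\Sx$ is in $\Omega$. Thus the faces of $\Sx$ may meet $\partial\Omega$ only at the vertices. The set $\Omega$ need not be convex or connected, and its boundary may be arbitrarily rough.

Bruckner \cite{bruckner} showed that every non-empty bounded open planar set has an inscribed triangle. Almost sixty years later Violo discovered that the triangle can be kept uniformly away from the degenerate ones.

\begin{theorem}[Violo, \cite{violo}]\label{thm:violo}
Every non-empty bounded open set $\Omega\subset\rr^2$ has an inscribed triangle all of whose angles are at least $\frac14\arcsin\frac1{45}$.
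\end{theorem}

To pose the problem in higher dimension we define the \emph{fatness} of a simplex as
\[
\varphi(\Sx)\coloneqq\frac{w(\Sx)}{\diam(\Sx)},
\]
where the \emph{width} $w(\Sx)$ is the least distance between two parallel hyperplanes enclosing $\Sx$. Every height of $\Sx$ is at least $w(\Sx)$. Hence the sine of every dihedral angle of $\Sx$, and of every angle of its triangular faces, is at least $\varphi(\Sx)$. We refer to \cite{licht} for a comparison of the usual measures of the shape of a simplex.

\begin{question}\label{q:main}
Is there a constant $c_n>0$ such that every non-empty bounded open set in $\rr^n$ has an inscribed simplex with $\varphi(\Sx)\ge c_n$?
\end{question}

Much is known when only the vertices are constrained. Every Jordan curve contains the vertices of a triangle of any given shape \cite{meyerson,nielsen}, and the analogous problem for quadrilaterals has a long history (see \cite{survey,rectangles}). In $\rr^3$, Strzelecki and von der Mosel \cite{menger} construct well-shaped tetrahedra with vertices on a closed surface, as a key step in their study of Menger curvature. None of these results asks the figure to lie in the enclosed region. Empty simplices of good shape are also central in mesh generation, where the vertices are usually chosen, or assumed, to be well spaced (see e.g.\ \cite{sliver}). We are not aware of any previous answer to Question~\ref{q:main} for $n\ge3$.

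The first constructions that come to mind do not work. A largest ball in $\Omega$ may touch $\partial\Omega$ at two points only, or at $n+1$ points which almost lie in a hyperplane. An ellipsoid of maximal volume, as in John's theorem \cite{john}, can be arbitrarily eccentric. The proof of Theorem~\ref{thm:violo} treats thin sets by finding a chord of one side of the boundary, through a lemma on functions of one variable, and then placing the last vertex on the opposite side. In $\rr^3$ this scheme breaks down already for the flat tetrahedron
\[
\{(x,y,z)\ :\ -1+\eps|y|<z<1-\eps|x|\}.
\]
Here every inscribed tetrahedron has one vertex on each facet, so two on the upper side and two on the lower side.

Our main result is that Question~\ref{q:main} has a positive answer in every dimension. We denote by $r(\Omega)$ the radius of a largest ball contained in $\Omega$.

\begin{theorem}\label{thm:main}
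Let $n\ge2$. Every non-empty bounded open set $\Omega\subset\rr^n$ has an inscribed simplex $\Sx$ with
\begin{equation}\label{eq:main}
\varphi(\Sx)\ge\frac1{2n6^n}.
\end{equation}
The simplex can be chosen to satisfy in addition
\begin{equation}\label{eq:size}
\frac{4}{n6^n}\,r(\Omega)\le w(\Sx)\le\diam(\Sx)\le 2\cdot6^n\,r(\Omega).
\end{equation}
\end{theorem}

The proof does not use the planar case, and there is no induction on the dimension. It rests on one extremal problem, for parallelepipeds whose widths grow geometrically. For $n=2$ it gives a triangle with all angles at least $\arcsin\frac1{144}$, and so also a new proof of Theorem~\ref{thm:violo}. We do not pursue the best constant in any fixed dimension. Note that no such theorem holds for polytopes with more than $n+1$ vertices: if $\Omega$ is an open simplex, each of its facets can contain at most one vertex.

\begin{remark}[Other shapes]\label{rmk:shapes}
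Being inscribed is an affine notion, so Theorem~\ref{thm:main} produces inscribed simplices of every shape, up to a bounded error. Precisely, let $Q\subset\rr^n$ be any convex body. Then every non-empty bounded open set has an inscribed simplex $\Sx$ such that
\[
x+\rho Q\subset\Sx\subset y+2n^2(n+1)6^n\rho\, Q
\]
for some $x,y\in\rr^n$ and $\rho>0$. Indeed, by John's theorem \cite{john}, after an affine change of coordinates $Q$ contains a ball of radius $1$ and is contained in a ball of radius $n$. In these coordinates apply Theorem~\ref{thm:main} and \eqref{eq:ball in simplex} below, and take $\rho=w(\Sx)/(n(n+1))$.
\end{remark}

Some error in the shape cannot be avoided. In the plane this is shown by the hourglass polygon of \cite{violo}, which has no inscribed equilateral triangle. A different construction works in all dimensions.

\begin{theorem}\label{thm:no regular}
For every $n\ge2$ there exist a non-empty, bounded, connected open set $\Omega\subset\rr^n$ and a constant $c>0$ such that, in every simplex inscribed in $\Omega$, the longest edge is at least $1+c$ times the shortest one.
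\end{theorem}

We turn to an application. The main tool in \cite{violo} is a chord lemma, reminiscent of the universal chord theorem (see \cite{chords}). For a continuous function which vanishes at the endpoints of an interval and is positive inside, it gives a chord lying below the graph whose horizontal length is in $[\lambda,2\lambda]$, for every $\lambda>0$ up to the length of the interval. We go in the opposite direction and deduce from Theorem~\ref{thm:main} a version of this lemma in several variables.

\begin{cor}[Chord theorem]\label{cor:chord}
Let $U\subset\rr^n$ be open and bounded and let $f:\cl(U)\to\rr$ be continuous. Suppose that $\min_Bf>\max_{\partial U}f$ for some closed ball $B\subset U$ of radius $\lambda>0$. Then there is a simplex $\Sx\subset U$ satisfying \eqref{eq:main} and
\[
\frac{4\lambda}{n6^n}\le w(\Sx)\le\diam(\Sx)\le6^{n+1}\lambda,
\]
such that $f>l$ at every point of $\Sx$ other than the vertices. Here $l$ is the affine function that agrees with $f$ at the vertices of $\Sx$.
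\end{cor}

If $f=0$ on $\partial U$ and $f>0$ in $U$, the hypothesis holds for every $\lambda\in(0,r(U))$. No modulus of continuity of $f$ enters the conclusion. The corollary can also be read as a maximum principle that has to be tested only on fat simplices of a single scale.

We end with two questions. Set
\[
\Theta_n\coloneqq\inf_{\Omega}\ \sup\{\varphi(\Sx)\ :\ \Sx\text{ inscribed in }\Omega\},
\]
where the infimum is over all non-empty bounded open subsets of $\rr^n$. By Theorem~\ref{thm:main}, $\Theta_n$ is positive and decays at most exponentially. The exponential factor is built into our method, and we do not know whether it is necessary.

\begin{problem}
Is there an absolute constant $C$ such that $\Theta_n\ge n^{-C}$ for all $n\ge 2$?
\end{problem}

\begin{problem}
For $n\ge3$, can the set in Theorem~\ref{thm:no regular} be the interior of a polyhedron homeomorphic to a ball?
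\end{problem}

Section~\ref{sec:pre} contains the notation and two elementary lemmas. Theorem~\ref{thm:no regular} is proved in Section~\ref{sec:example}, Theorem~\ref{thm:main} in Section~\ref{sec:main} and Corollary~\ref{cor:chord} in Section~\ref{sec:chord}.

\section{Preliminaries and notations}\label{sec:pre}

We write $\cl(C)$, $\Int(C)$ and $\conv(C)$ for the closure, the interior and the convex hull of $C\subset\rr^n$, and $B_r(x)$ for the open ball of radius $r$ and centre $x$. If $\Omega$ is non-empty, open and bounded, then $r(\Omega)$ is the maximum over $\cl(\Omega)$ of the distance from $\partial\Omega$. In particular $\Omega$ does contain an open ball of radius $r(\Omega)$.

The width of a non-empty compact set $C$ is
\[
w(C)\coloneqq\min_{|e|=1}\ \max_{y,y'\in C}\ \la y-y',e\ra .
\]
It does not change if $C$ is replaced by $\conv(C)$. The distance from the barycentre $g$ of a simplex $\Sx$ to the hyperplane of a facet is $\frac1{n+1}$ times the corresponding height. Therefore
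\begin{equation}\label{eq:ball in simplex}
B_{w(\Sx)/(n+1)}(g)\subset\Int(\Sx).
\end{equation}

The following property of simplices of maximal volume is classical (see e.g.\ \cite{lz}).

\begin{lemma}[Wide sets span wide simplices]\label{lem:max simplex}
Let $T\subset\rr^n$ be a finite set with $w(T)>0$. Then there is a simplex $\Sx$ with vertices in $T$ and $w(\Sx)\ge w(T)/n$.
\end{lemma}
\begin{proof}
The set $T$ is not contained in a hyperplane. Let $\Sx$ have maximal volume among the simplices with vertices in $T$, and call its vertices $v_0,\dots,v_n$. Write $y\in T$ as $y=\sum_i\lambda_iv_i$ with $\sum_i\lambda_i=1$. Replacing $v_i$ by $y$ multiplies the volume by $|\lambda_i|$, so $\lambda_i\le1$. The numbers $\mu_i\coloneqq(1-\lambda_i)/n$ are thus non-negative and sum to $1$, and $y=\sum_iv_i-n\sum_i\mu_iv_i$. Hence $T$ lies in a translate of $-n\Sx$, which has width $n\,w(\Sx)$.
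\end{proof}

We will use a form of general position adapted to pairs of parallel hyperplanes.

\begin{definition}[Generic sets]\label{def:generic}
A finite set $X\subset\rr^n$ is \emph{generic} if, whenever $p_0,\dots,p_k,q_0,\dots,q_m$ are distinct points of $X$ with $k,m\ge0$ and $k+m\le n$, the $k+m$ vectors
\begin{equation}\label{eq:generic}
p_1-p_0,\ \dots,\ p_k-p_0,\qquad q_1-q_0,\ \dots,\ q_m-q_0
\end{equation}
are linearly independent.
\end{definition}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item Every finite set can be made generic by an arbitrarily small displacement of its points.
\item Let $X$ be generic and let $T^+,T^-\subset X$ be non-empty sets lying in two distinct parallel hyperplanes. Then a vector can be written in at most one way as
\[
\sum_{p\in T^+}\mu_p\,p-\sum_{q\in T^-}\mu_q\,q,\qquad\text{with}\quad\sum_{p\in T^+}\mu_p=\sum_{q\in T^-}\mu_q=1.
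\]
\end{enumerate}
\end{lemma}
\begin{proof}
For each of the finitely many choices in Definition~\ref{def:generic}, the Gram determinant of the vectors \eqref{eq:generic} is a non-zero polynomial in the coordinates of the points. The set where none of these polynomials vanishes is dense, which gives i).

For ii) write $T^+=\{p_0,\dots,p_k\}$ and $T^-=\{q_0,\dots,q_m\}$. All the vectors \eqref{eq:generic} lie in one linear subspace of dimension $n-1$. If there were $n$ or more of them, any $n$ would be independent by genericity, which is impossible. So $k+m\le n-1$, and genericity shows that they are all independent. The expression in ii) equals
\[
p_0-q_0+\sum_{i=1}^k\mu_{p_i}(p_i-p_0)-\sum_{i=1}^m\mu_{q_i}(q_i-q_0),
\]
so its value determines the coefficients.
\end{proof}

\begin{definition}[Slabs and boxes]
A \emph{slab} is a set $\Sigma=\{y\ :\ a<\la y,\nu\ra<b\}$, with $|\nu|=1$ and $a<b$. A \emph{box} is an open parallelepiped $P=\Sigma_1\cap\dots\cap\Sigma_n$, given together with the ordered list of its slabs
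\[
\Sigma_j=\{y\ :\ a_j<\la y,\nu_j\ra<b_j\},
\]
whose unit normals $\nu_1,\dots,\nu_n$ are linearly independent. The numbers $w_j=w_j(P)\coloneqq b_j-a_j$ are the \emph{widths} of $P$. Its \emph{$j$-th faces} are the relatively open facets
\[
F_j^-\coloneqq\{\la y,\nu_j\ra=a_j\}\cap\bigcap_{i\ne j}\Sigma_i,\qquad
F_j^+\coloneqq\{\la y,\nu_j\ra=b_j\}\cap\bigcap_{i\ne j}\Sigma_i .
\]
\end{definition}

A box need not be rectangular. If $x$ is its centre, then
\begin{equation}\label{eq:centred}
P=\{y\ :\ |\la y-x,\nu_j\ra|<w_j/2\ \text{ for all }j\},
\end{equation}
so $P$ contains the open ball of centre $x$ and radius $\frac12\min_jw_j$.

\section{A domain without almost regular inscribed simplices}\label{sec:example}

The example is a ball from which we remove pieces of a lattice, finer and finer towards the boundary. The lattice is chosen to contain no equilateral triangle.

\begin{proof}[Proof of Theorem \ref{thm:no regular}]
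Call \emph{edge ratio} of a simplex the quotient of its longest and its shortest edge. Up to similarity, simplices with edge ratio close to $1$ are close to the regular one. So there are $c_0>0$ and $\theta\in(0,1)$ such that every simplex $\Sx$ with edge ratio less than $1+c_0$ contains a ball of radius $\theta\diam(\Sx)$.

Choose $a_1,\dots,a_n>0$ with $a_1^2,\dots,a_n^2$ linearly independent over $\mathbb Q$, and so small that every open ball of radius $1$ meets the lattice $\Lambda\coloneqq a_1\mathbb Z\times\dots\times a_n\mathbb Z$. Suppose that $u=(a_im_i)_i$ and $u'=(a_im'_i)_i$ in $\Lambda$ satisfy $|u|=|u'|=|u-u'|$. Then $m_i^2=(m_i')^2=(m_i-m_i')^2$ for all $i$, which forces $u=u'=0$. Thus $\Lambda$ contains no equilateral triangle.

Set $d(x)\coloneqq1-|x|$, $M\coloneqq8/\theta$ and
\[
Y\coloneqq\bigcup_{k\ge0}\{x\in2^{-k}\Lambda\ :\ 0<d(x)\le M2^{-k}\},\qquad\Omega\coloneqq B_1(0)\setminus Y.
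\]
Every compact subset of $B_1(0)$ contains finitely many points of $Y$. Hence $\Omega$ is non-empty, open and connected, and $\partial\Omega=Y\cup\partial B_1(0)$.

Let $\Sx$ be inscribed in $\Omega$, with diameter $D$ and edge ratio less than $1+c_0$. Take a ball $B_{\theta D}(z)\subset\Int(\Sx)\subset\Omega$ and put $h\coloneqq d(z)$, so that $\theta D\le h\le1$. Let $k\ge0$ be the integer with
\[
2h<M2^{-k}\le4h .
\]
On $B_{\theta D}(z)$ we have $0<d<2h<M2^{-k}$. Since this ball misses $Y$, it misses $2^{-k}\Lambda$, and therefore
\[
D<2^{-k}/\theta\le h/2 .
\]
It follows that each vertex $v$ of $\Sx$ has $d(v)>h/2\ge M2^{-k-3}$. So $v\in Y$, and by the definition of $Y$ we get $v\in2^{-k-2}\Lambda$. In other words, $2^{k+2}\Sx$ has vertices in $\Lambda$ and diameter less than $4/\theta$. Up to translation there are finitely many such simplices, and none is regular. Their edge ratios are thus at least $1+c$ for some $c\in(0,c_0]$, which proves the theorem.
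\end{proof}

\section{Existence of fat inscribed simplices in arbitrary domains}\label{sec:main}

We begin with an outline of the proof of Theorem~\ref{thm:main}. We replace the complement of $\Omega$ by a fine generic sample $X$, and look for the largest box avoiding $X$ whose widths are at least $t,6t,\dots,6^{n-1}t$. Each slab of the box can be moved and tilted on its own. If a slab cannot be widened, then the convex hulls of the points of $X$ on its two faces are joined by a segment perpendicular to the slab. If some width is more than twice what is required, we can cut the box in half, lose a contact point, and improve the box. So the widths of a suitable optimal box really grow geometrically. This forces the $n$ perpendicular segments, which all lie in the closed box, to be quantitatively independent, and then the contact points span a fat simplex. A limit and a perturbation bring us back to $\Omega$.

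Maximal empty polytopes with prescribed facet normals go back to Scarf's primitive sets \cite{scarf}. With prescribed normals, however, the contact points of a box may all cluster near two opposite corners. This is the difficulty caused by the ``bad rectangles'' of \cite{violo}, and it is the reason why we let the slabs tilt.

\begin{definition}[Balanced boxes]
Let $X\subset\rr^n$ be finite and let $P$ be a box with $P\cap X=\emptyset$. We say that $P$ is \emph{$j$-balanced} if there are points $y_j^+\in\conv(X\cap F_j^+)$ and $y_j^-\in\conv(X\cap F_j^-)$ such that
\begin{equation}\label{eq:balanced}
y_j^+-y_j^-=w_j\nu_j .
\end{equation}
We say that $P$ is \emph{balanced} if it is $j$-balanced for every $j=1,\dots,n$.
\end{definition}

The two main steps are the following.

\begin{prop}[Existence of a balanced box]\label{prop:box}
Let $\Omega\subset B_1(0)$ be non-empty and open. Put $r\coloneqq r(\Omega)$ and $K\coloneqq\cl(B_3(0))\setminus\Omega$, and let $0<\delta\le r/(2\cdot6^n)$. Let $X$ be a generic finite set whose Hausdorff distance from $K$ is less than $\delta$. Then there are a number $t$ with
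\begin{equation}\label{eq:t}
\frac{10r}{6^n}\le t\le2(r+\delta)
\end{equation}
and a balanced box $P\subset\cl(B_2(0))$, disjoint from $X$, such that
\begin{equation}\label{eq:lacunary}
6^{j-1}t\le w_j(P)\le2\cdot6^{j-1}t,\qquad j=1,\dots,n.
\end{equation}
\end{prop}

\begin{prop}[Balanced box implies fat simplex]\label{prop:fat}
Let $X$ be finite and let $P$ be a balanced box, disjoint from $X$, which satisfies \eqref{eq:lacunary} for some $t>0$. Then there is a simplex $\Sx$ with vertices in $X\cap\partial P$ such that
\[
w(\Sx)\ge\frac{\sqrt7}{6n}\,t,\qquad\diam(\Sx)\le\frac2{\sqrt7}\,6^n\,t.
\]
\end{prop}

Let us first deduce Theorem~\ref{thm:main} from them. Following \cite{violo}, we call a simplex \emph{weakly inscribed} in $\Omega$ if its vertices are on $\partial\Omega$ and its interior is contained in $\Omega$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we may assume that $\Omega\subset B_1(0)$.

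\medskip
\noindent\textbf{Step 1:} \emph{every non-empty open set $\Omega\subset B_1(0)$ has a weakly inscribed simplex $\Sx$ with}
\begin{equation}\label{eq:weak}
\varphi(\Sx)\ge\frac7{12\,n6^n},\qquad w(\Sx)\ge\frac{5\sqrt7}{3}\,\frac{r(\Omega)}{n6^n},\qquad\diam(\Sx)\le\frac4{\sqrt7}\,6^n\,r(\Omega).
\end{equation}

Let $K$ be as in Proposition~\ref{prop:box}. Since $K$ is compact, Lemma~\ref{lem:generic} i) gives, for every $\delta>0$, a generic finite set $X_\delta$ at Hausdorff distance less than $\delta$ from $K$. For small $\delta$ the two propositions produce a box $P_\delta\subset\cl(B_2(0))$ and a simplex $\Sx_\delta$ with vertices in $X_\delta\cap\partial P_\delta$. The interior of $\Sx_\delta$ lies in $P_\delta$, so it misses $X_\delta$.

Along a sequence $\delta\to0$ the vertices of $\Sx_\delta$ converge to $n+1$ points of $K$. Let $\Sx\subset\cl(B_2(0))$ be their convex hull. By \eqref{eq:t} and Proposition~\ref{prop:fat}, $\Sx$ satisfies \eqref{eq:weak}. In particular it has positive width, so it is a simplex.

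If $z\in\Int(\Sx)$, then a fixed ball around $z$ lies in $\Int(\Sx_\delta)$ for all small $\delta$ in the sequence. This ball misses $X_\delta$, so $z\notin K$, and hence $z\in\Omega$. Thus $\Int(\Sx)\subset\Omega$. The vertices of $\Sx$ are then in $\cl(\Omega)\cap K=\partial\Omega$, and $\Sx$ is weakly inscribed.

\medskip
\noindent\textbf{Step 2:} \emph{from weakly inscribed to inscribed simplices.}

We thicken the boundary by an amount which is a strictly concave function of the position. This is a general form of the inward bumping that is applied in \cite{violo} to the sides of a polygon. For small $\eps>0$ let
\[
\rho(y)\coloneqq\eps(2-|y|^2),\qquad E_\eps\coloneqq\bigcup_{y\in\partial\Omega}\cl\big(B_{\rho(y)}(y)\big),\qquad\Omega_\eps\coloneqq\Omega\setminus E_\eps .
\]
On $\cl(B_1(0))$ we have $\eps\le\rho\le2\eps$. The set $E_\eps$ is compact and contains $\partial\Omega$. Hence $\Omega_\eps$ is open, $\partial\Omega_\eps\subset E_\eps$ and
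\[
r(\Omega)-2\eps\le r(\Omega_\eps)\le r(\Omega).
\]

Let $\Sx'$ be the simplex given by Step 1 for $\Omega_\eps$, with vertices $v_0',\dots,v_n'$. Choose $v_i\in\partial\Omega$ with $|v_i'-v_i|\le\rho(v_i)$ and set $\Sx\coloneqq\conv\{v_0,\dots,v_n\}$. Then
\[
w(\Sx)\ge w(\Sx')-4\eps,\qquad\diam(\Sx)\le\diam(\Sx')+4\eps,
\]
and $w(\Sx')$ stays bounded away from zero as $\eps\to0$. Since $\frac7{12}>\frac12$, $\frac{5\sqrt7}3>4$ and $\frac4{\sqrt7}<2$, for small $\eps$ the set $\Sx$ is a simplex satisfying \eqref{eq:main} and \eqref{eq:size}.

We check that $\Sx$ is inscribed in $\Omega$. Let $z=\sum_i\mu_iv_i$ be a convex combination which is not a vertex, and put $z'\coloneqq\sum_i\mu_iv_i'\in\Sx'\subset\cl(\Omega_\eps)$. By the strict concavity of $\rho$,
\[
|z'-z|\le\sum_i\mu_i\rho(v_i)<\rho(z).
\]
If $z$ were on $\partial\Omega$, the open ball $B_{\rho(z)}(z)$ would be disjoint from $\Omega_\eps$, and so it could not contain the point $z'\in\cl(\Omega_\eps)$. Therefore $\Sx\setminus\{v_0,\dots,v_n\}$ misses $\partial\Omega$. This set is connected, so it is contained in $\Omega$ as soon as one of its points is. The barycentres of $\Sx$ and $\Sx'$ are at distance at most $2\eps$. By \eqref{eq:ball in simplex}, for small $\eps$ the barycentre of $\Sx$ lies in $\Int(\Sx')\subset\Omega$, and we are done.
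\end{proof}

We now prove the two propositions, starting with the second.

\begin{proof}[Proof of Proposition \ref{prop:fat}]
The points $y_j^\pm$ in \eqref{eq:balanced} belong to $\cl(P)$, and hence to $\cl(\Sigma_i)$ for every $i$. Therefore
\[
w_j\,|\la\nu_j,\nu_i\ra|=|\la y_j^+-y_j^-,\nu_i\ra|\le w_i .
\]
For $i<j$, together with \eqref{eq:lacunary}, this gives
\[
|\la\nu_i,\nu_j\ra|\le\frac{w_i}{w_j}\le2\cdot6^{-(j-i)}.
\]
Let $N$ be the square matrix with rows $\nu_1,\dots,\nu_n$. The symmetric matrix $NN^T=(\la\nu_i,\nu_j\ra)_{i,j}$ has unit diagonal. In each row the absolute values of the other entries add up to at most $2\sum_{m\ge1}2\cdot6^{-m}=\frac45$. So its eigenvalues are at least $\frac15$. The matrix $N^TN$ has the same eigenvalues, that is
\begin{equation}\label{eq:frame}
\sum_{j=1}^n\la z,\nu_j\ra^2\ge\frac{|z|^2}5\qquad\text{for all }z\in\rr^n.
\end{equation}

If $z$ is the difference of two points of $\cl(P)$, then $|\la z,\nu_j\ra|\le w_j$ for all $j$. By \eqref{eq:frame} and \eqref{eq:lacunary},
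\begin{equation}\label{eq:diam}
\diam(P)^2\le5\sum_{j=1}^nw_j^2\le20\,t^2\,\frac{36^n}{35}=\frac47\,36^n\,t^2 .
\end{equation}

Now let $T\coloneqq X\cap\partial P$, and let $e$ be a unit vector that realizes the width of $T$. Since $y_j^\pm\in\conv(T)$, equation \eqref{eq:balanced} gives $w_j|\la e,\nu_j\ra|\le w(T)$ for all $j$. Using \eqref{eq:frame} and \eqref{eq:lacunary} again,
\[
\frac15\le\sum_{j=1}^n\la e,\nu_j\ra^2\le w(T)^2\sum_{j=1}^n\frac1{w_j^2}\le\frac{36}{35}\,\frac{w(T)^2}{t^2}.
\]
Thus $w(T)\ge\sqrt7\,t/6$. The simplex given by Lemma~\ref{lem:max simplex} has the required width, and its diameter is bounded by \eqref{eq:diam}.
\end{proof}

For Proposition~\ref{prop:box} we need the optimality condition for a single slab. It is the well-known duality between the widest slab separating two finite sets and the closest points of their convex hulls (see e.g.\ \cite{svm}). We prove it in the local form in which it will be used.

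\begin{lemma}[Unbalanced slabs can be widened]\label{lem:widen}
Let $X$ be finite and let $P$ be a box, disjoint from $X$, which is not $j$-balanced. Let $V$ be an open set containing $\cl(P)$. Then the $j$-th slab of $P$ can be replaced by a strictly wider one so that the resulting set is again a box, disjoint from $X$ and contained in $V$.
\end{lemma}
\begin{proof}
Write $\Sigma_j=\{a<\la y,\nu\ra<b\}$, $Z\coloneqq\bigcap_{i\ne j}\Sigma_i$ and $T^\pm\coloneqq X\cap F_j^\pm$. We claim that there are $u\in\nu^\perp$ and real numbers $\alpha<\beta$ such that
\begin{equation}\label{eq:separation}
\la y,u\ra\le\alpha\quad\text{for }y\in T^-,\qquad\la y,u\ra\ge\beta\quad\text{for }y\in T^+ .
\end{equation}
If $T^+$ is empty take $(u,\alpha,\beta)=(0,0,1)$, and if $T^-$ is empty take $(0,-1,0)$. Otherwise consider the orthogonal projections of $\conv(T^+)$ and $\conv(T^-)$ onto $\nu^\perp$. They are disjoint, because two points with the same projection would satisfy \eqref{eq:balanced}. Being compact and convex they can be strictly separated, which gives \eqref{eq:separation}.

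For $\eps>0$ consider the slab
\[
\Sigma^\eps\coloneqq\{y\ :\ a+\eps\alpha<\la y,\nu+\eps u\ra<b+\eps\beta\}.
\]
Its width is
\[
\frac{b-a+\eps(\beta-\alpha)}{\sqrt{1+\eps^2|u|^2}}=b-a+\eps(\beta-\alpha)+O(\eps^2),
\]
which exceeds $b-a$ for small $\eps$. For small $\eps$ the set $Z\cap\Sigma^\eps$ is a box. Its vertices tend to those of $P$ as $\eps\to0$, so it is eventually contained in $V$.

Finally let $y\in X\cap Z$. Since $P\cap X=\emptyset$, either $y\in T^+\cup T^-$ or $y\notin\cl(\Sigma_j)$. In the first case $y\notin\Sigma^\eps$ by \eqref{eq:separation}. In the second case $y\notin\Sigma^\eps$ for small $\eps$, by continuity. As $X$ is finite, $Z\cap\Sigma^\eps$ misses $X$ for all small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
Put $t_0\coloneqq10r/6^n$, so that $\delta\le t_0/20$. For a box $P$ define
\[
\tau(P)\coloneqq\min_{1\le j\le n}\frac{w_j(P)}{6^{j-1}} .
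\]
We call $P$ \emph{admissible} if $P\subset\cl(B_3(0))$, $P\cap X=\emptyset$ and $\tau(P)\ge t_0$.

\medskip
\noindent\textbf{Step 1:} \emph{admissible boxes exist, and they all lie in $\cl(B_2(0))$.}

Let $B_r(x)\subset\Omega$. Then $B_{r-\delta}(x)$ misses $X$. A rectangular box with widths $6^{j-1}t_0$ has diameter less than $6^nt_0/\sqrt{35}=10r/\sqrt{35}$. This is less than $2(r-\delta)$, because $\delta\le r/72$. Such a box, centred at $x$, is therefore admissible.

Suppose now that an admissible box $P$ contains a point $p$ with $|p|>2$. The set $p+\frac17(P-p)$ is contained in $P$ by convexity. Its points are within distance $\frac67$ of $p$, so they lie outside $B_1(0)$, and hence in $K$. This set contains a ball of radius $t_0/14>\delta$. The centre of the ball is in $K$, so the ball meets $X$. This contradicts $P\cap X=\emptyset$.

In particular Lemma~\ref{lem:widen}, with $V=B_3(0)$, has the following consequence:
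\begin{equation}\label{eq:widen}
\parbox{13cm}{if an admissible box is not $j$-balanced, then there is an admissible box with a strictly larger $j$-th width and with all the other widths unchanged.}
\end{equation}

\medskip
\noindent\textbf{Step 2:} \emph{compactness.}

Describe a box by the parameters $(x,\nu_1,\dots,\nu_n,w_1,\dots,w_n)$ in \eqref{eq:centred}. For admissible boxes they are bounded, since $|x|\le3$ and $w_j\le6$. Suppose that the parameters of admissible boxes $P_m$ converge, and let $P$ be the set defined by \eqref{eq:centred} with the limit parameters. Each point of $P$ belongs to $P_m$ for large $m$. So $P\subset\cl(B_3(0))$ and $P\cap X=\emptyset$. The limit widths satisfy $w_j\ge6^{j-1}t_0$, so $P$ is non-empty. Since $P$ is also bounded, the limit normals are linearly independent. Hence $P$ is an admissible box, and the set of admissible parameters is compact.

Let $t\ge t_0$ be the maximum of $\tau$ over admissible boxes, and call \emph{optimal} the admissible boxes with $\tau=t$. An optimal box contains a ball $B_{t/2}(x)$. This ball misses $X$, so $B_{t/2-\delta}(x)$ misses $K$. The latter ball lies in $\cl(B_3(0))$, and hence in $\Omega$. Thus $t/2-\delta\le r$, and \eqref{eq:t} holds.

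\medskip
\noindent\textbf{Step 3:} \emph{choice of the box.}

Call an index $j$ \emph{critical} for an optimal box if $w_j=6^{j-1}t$. Every optimal box has at least one critical index. Choose an optimal box $P_0$ with as few critical indices as possible. Among the admissible boxes with $w_j\ge w_j(P_0)$ for all $j$, let $P$ maximize $w_1+\dots+w_n$. It exists by Step 2.

The box $P$ is optimal. Each of its critical indices is critical for $P_0$, so it too has the least possible number of them. By \eqref{eq:widen} and the maximality of the sum, $P$ is balanced. It satisfies the lower bounds in \eqref{eq:lacunary}, and it lies in $\cl(B_2(0))$ by Step 1.

\medskip
\noindent\textbf{Step 4:} \emph{the upper bounds in \eqref{eq:lacunary}.}

Suppose that $w_k(P)>2\cdot6^{k-1}t$ for some $k$. Let $j$ be a critical index of $P$. Clearly $j\ne k$. Put $T^\pm\coloneqq X\cap F_j^\pm$. Since $P$ is $j$-balanced, we can write
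\begin{equation}\label{eq:weights}
w_j\nu_j=\sum_{p\in T^+}\mu_p\,p-\sum_{q\in T^-}\mu_q\,q,
\end{equation}
with non-negative weights that sum to $1$ on each of $T^+$ and $T^-$. By Lemma~\ref{lem:generic} ii) these weights are unique. Fix $p_*\in T^+$ with $\mu_{p_*}>0$.

The middle hyperplane of $\Sigma_k$ divides it into two disjoint open slabs, each of width greater than $6^{k-1}t$. At least one of them does not contain $p_*$. Let $P'\subset P$ be the box obtained by replacing $\Sigma_k$ with that half. Then $P'$ is optimal and has the same critical indices as $P$.

The $j$-th slab of $P'$ is that of $P$. The $j$-th faces of $P'$ are contained in those of $P$, and they do not contain $p_*$. If $P'$ were $j$-balanced, we would get a representation \eqref{eq:weights} in which $p_*$ has weight zero, against uniqueness. So $P'$ is not $j$-balanced.

By \eqref{eq:widen} there is an admissible box $P''$ with $w_j(P'')>w_j(P')$ and $w_i(P'')=w_i(P')$ for $i\ne j$. Then $\tau(P'')\ge t$, so $P''$ is optimal. Its critical indices are those of $P$ with $j$ removed. This contradicts the choice made in Step 3, and proves \eqref{eq:lacunary}.
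\end{proof}

\section{Proof of the chord theorem}\label{sec:chord}

We would like to apply Theorem~\ref{thm:main} to a superlevel set of $f$ with inradius close to $\lambda$. There may be no such set, since the inradius can jump as the level varies. We get around this by adding one ball to the superlevel set at which the inradius crosses $\lambda$.

\begin{proof}[Proof of Corollary \ref{cor:chord}]
Fix $\eps>0$ so small that $g(x)\coloneqq f(x)+\eps|x|^2$ still satisfies $\min_Bg>\max_{\partial U}g$. Among the closed balls of radius $\lambda$ contained in $\cl(U)$, choose one on which the minimum of $g$ is as large as possible. It exists by compactness. Call $x_0$ its centre and $s$ this minimum. Then $s>\max_{\partial U}g$, so the compact set $\{g\ge s\}$ is contained in $U$. Define the bounded open set
\[
\Omega\coloneqq\{x\in U\ :\ g(x)>s\}\cup B_\lambda(x_0).
\]
We have $\cl(\Omega)\subset\{g\ge s\}\subset U$. Every point where $g>s$ belongs to $\Omega$, so $g=s$ on $\partial\Omega$.

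We claim that $\lambda\le r(\Omega)\le3\lambda$. The first inequality is clear. Suppose that $B_R(z)\subset\Omega$ with $R>3\lambda$, and pick $z'$ with $|z'-z|=2\lambda$ and $|z'-x_0|\ge2\lambda$. The closed ball of centre $z'$ and radius $\lambda$ lies in $\Omega$ and misses $B_\lambda(x_0)$. Hence $g>s$ on it, which contradicts the choice of $s$.

Let $\Sx\subset\cl(\Omega)\subset U$ be the simplex given by Theorem~\ref{thm:main}, with vertices $v_0,\dots,v_n$. By the claim it satisfies the required bounds. If $z=\sum_i\mu_iv_i$ is a convex combination which is not a vertex, then $g(z)\ge s=\sum_i\mu_ig(v_i)$. Therefore
\[
f(z)-l(z)=f(z)-\sum_i\mu_if(v_i)\ge\eps\Big(\sum_i\mu_i|v_i|^2-|z|^2\Big)>0,
\]
by the strict convexity of $|\cdot|^2$.
\end{proof}

\end{document}
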